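\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\wt}{\widetilde}
\newcommand{\lto}{\longrightarrow}
\newcommand{\wto}{\Longrightarrow}
\newcommand{\eqd}{\overset{\mathrm{d}}{=}}

\newtheorem{thm}{Theorem}[section]
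\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\numberwithin{equation}{section}

\title{A Short Proof of the Scaling Limit\\ for the Cover Time of the Binary Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cortines, Louidor and Saglietti showed that the cover time of the binary tree of depth $n$,
suitably scaled and centered, converges in law to a randomly shifted Gumbel variable. We give a
short proof of their result, including the identification of the shift. The local time field and
a Gaussian branching random walk are driven by the same Brownian motions. Along every branch that
matters for covering, the square root of the first differs from the second by a drift which is
deterministic up to a summable error. The limit is then read off from the known extremal process
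of the branching random walk. The reduction uses no isomorphism theorem, no barrier estimate and
no information on how the unvisited leaves cluster.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and Results}
\label{s:1}
Denote by $\bbT$ the infinite binary tree with root $0$, by $\bbL_n$ its $2^n$ vertices at depth
$n$, and by $\bbT_n$ the subtree formed by the depths $0,\dots,n$. A continuous time random walk
$X_n$ on $\bbT_n$, $n\ge1$, starts at the root and crosses each edge incident to its position at
rate one. Let $\bfL_{n,t}(x)$ be the time it spends at $x$ during $[0,t]$, and put
\begin{equation}
\bfL^{-1}_{n,t}(0):=\inf\{s\ge0:\ \bfL_{n,s}(0)>t\}\,,\qquad
L_{n,t}(x):=\bfL_{n,\bfL^{-1}_{n,t}(0)}(x)\,.
\end{equation}
The cover time can be read on two clocks, real time and the local time at the root:
\begin{equation}
\bfT^\bfC_n:=\inf\big\{t\ge0:\ \min_{x\in\bbT_n}\bfL_{n,t}(x)>0\big\}\,,\qquad
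T^\rmC_n:=\inf\big\{t\ge0:\ \min_{x\in\bbT_n}L_{n,t}(x)>0\big\}\,.
\end{equation}
For both clocks the centering will be $b_n$, where
\begin{equation}
c:=\sqrt{\log2}\,,\qquad b_n:=cn-\frac1{2c}\log n\,.
\end{equation}

To describe the limits, give the edges of $\bbT$ independent $\cN(0,1/2)$ weights and let $h(x)$
be the total weight of the path from $0$ to $x$. The field $h$ is a branching random walk, also
known as the \emph{discrete Gaussian free field} (DGFF) on $\bbT$. Its \emph{derivative
martingale} has an almost sure limit in $(0,\infty)$~\cite[Proposition~A.3]{Aid}:
\begin{equation}
\label{e:Z}
Z:=\lim_{n\to\infty}Z_n\,,\qquad
Z_n:=\sum_{x\in\bbL_n}\big(cn-h(x)\big)\,\rme^{2c(h(x)-cn)}\,.
\end{equation}

The four statements below are the main results of Cortines, Louidor and Saglietti~\cite{CLS}.
The purpose of this paper is to prove them by a much shorter argument. Most of the difficulty
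lies in the first.

\begin{mainthm}
\label{t:1}
There is a constant $C_\star\in(0,\infty)$ such that, for every $s\in\bbR$,
\begin{equation}
\label{e:main}
\lim_{n\to\infty}\bbP\Big(\sqrt{T_n^\rmC}-b_n\le s\Big)=\bbE\exp\big(-C_\star Z\rme^{-2cs}\big)\,.
\end{equation}
\end{mainthm}

The second statement compares the two clocks.

\begin{mainthm}
\label{t:2}
Let $\xi\sim\cN(0,1/2)$ be independent of $X_n$. Then, for every $s\in\bbR$,
\begin{equation}
\lim_{n\to\infty}\Big|\bbP\Big(\sqrt{2^{-(n+1)}\bfT^\bfC_n}-b_n+\xi\le s\Big)
-\bbP\Big(\sqrt{T_n^\rmC}-b_n\le s\Big)\Big|=0\,.
\end{equation}
\end{mainthm}

For the third, take two disjoint copies $\bbT^1,\bbT^2$ of $\bbT$. Let $\bfh$ be the centered
Gaussian field on their union whose restriction to each copy has the law of $h$, and for which
\begin{equation}
\label{e:bfh}
\bbE\,\bfh(x^1)\bfh(x^2)=-\tfrac12\big(1-2^{-\min\{|x^1|,|x^2|\}}\big)\,,
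\qquad x^1\in\bbT^1,\ x^2\in\bbT^2\,,
\end{equation}
where $|x|$ is the depth of $x$. Its existence is part of Proposition~\ref{p:field} below. Let
$\bfZ$ be the sum of the limits~\eqref{e:Z} associated with the two restrictions.

\begin{mainthm}
\label{t:3}
With $\bfC_\star:=C_\star/4$ we have, for every $s\in\bbR$,
\begin{equation}
\label{e:real}
\lim_{n\to\infty}\bbP\Big(\sqrt{2^{-(n+1)}\bfT^\bfC_n}-b_n\le s\Big)
=\bbE\exp\big(-\bfC_\star\bfZ\rme^{-2cs}\big)\,.
\end{equation}
Moreover, $\bfZ\in(0,\infty)$ almost surely, and $\bfZ\Lambda\eqd Z$ when
$\log\Lambda\sim\cN(-2\log2,\,2\log2)$ is independent of $\bfZ$.
\end{mainthm}

If $\tau_n:=\sqrt{2^{-(n+1)}\bfT^\bfC_n}-b_n$ is tight, then
$(b_n+\tau_n)^2/n=(\log2)n-\log n+2c\tau_n+o(1)$ in probability. Theorem~\ref{t:3} therefore gives
the limit of the cover time itself.

\begin{maincor}
\label{c:4}
For every $s\in\bbR$,
\begin{equation}
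\lim_{n\to\infty}\bbP\bigg(\frac{\bfT^\bfC_n}{2^{n+1}n}-\big((\log2)n-\log n\big)\le s\bigg)
=\bbE\exp\big(-\bfC_\star\bfZ\rme^{-s}\big)\,.
\end{equation}
\end{maincor}

\noindent{\bf Remarks.}

\noindent
1. Apart from textbook facts on squared Bessel processes, the only results we quote are the
martingale limits~\eqref{e:Z} and~\eqref{e:W}, and the theorems of A\"id\'ekon and Madaule on the
extremes of $h$ (Theorem~\ref{t:AM}). They concern the branching random walk alone, and all of
them are also inputs to~\cite{CLS}. No earlier result on cover times is used.

\noindent
2. The proof yields the joint limit law of the two cover times; see Theorem~\ref{t:joint}.

\subsection{Discussion and related works}
Aldous~\cite{Ald} found the first order of the cover time of the tree, and Ding and
Zeitouni~\cite{DZ} the second. Tightness was proved around the median by Bramson and
Zeitouni~\cite{BZ}, and around the explicit centering by Belius, Rosen and Zeitouni~\cite{BRZ}.

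We know of two proofs of convergence in law. The original one~\cite{CLS} runs the walk in two
phases. It combines the second Ray--Knight theorem with Madaule's theorem to count the clusters of
unvisited leaves after the first phase. This requires entropic repulsion for both fields, a sharp
description of the clusters, and their asymptotic independence. The second and shorter proof is
due to Dembo, Rosen and Zeitouni~\cite{DRZ}, who treat the discrete time walk. They do not use
Madaule's theorem. Instead they obtain the exact asymptotics of the right tail by a truncated
second moment method, for which they sharpen the barrier estimates of~\cite{BRZ} to asymptotic
equalities. Both methods have recently been carried over to two dimensions, the first
in~\cite{LS,Zhou} and the second in~\cite{DRZ2}.

The present proof shares with~\cite{CLS} the plan of reducing the problem to the extremes of the
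DGFF, but the reduction now consists of two short lemmas (Section~\ref{s:4}). It needs neither
tail asymptotics nor prior knowledge of tightness for the cover time. It also shows why $b_n$
exceeds the centering of the maximum of $h$ by $\frac1{4c}\log n$: this is the integral of a
Bessel drift along a straight line. On the other hand, we do not recover the description of the
unvisited set obtained in~\cite{CLS}.

Several ingredients have appeared before. The Bessel description of the local time along a branch
is classical. It is used in~\cite{BK,Abe,CLS}, where the drift is handled by a change of measure.
Discarding the drift gives the stochastic domination of Ding~\cite{Ding}; see also
Zhai~\cite{Zhai}. Kim, Lubetzky and Zeitouni~\cite{KLZ} drive a branching Bessel process and a
branching Brownian motion by the same noise, over time intervals on which the total drift is
negligible. We use this coupling over almost the whole tree, where the total drift diverges.
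Biskup and Huang~\cite{BH} also derive the law of an extremum by coupling a tree-indexed Markov
chain to a branching random walk, for a different model. Stopping a fixed number of generations
above the leaves is a device from~\cite{BDZ,DRZ}, and Proposition~\ref{p:marks} is a simple case of
the results of Ghosh and Mallein~\cite{GM}. Finally, the approximation of the running time by the
mean local time at a fixed depth comes from~\cite[Section~9]{CLS}, and the recentering of $h$ by
its generation averages from~\cite{DRZ}. What is new, to our knowledge, is the comparison in
Theorem~\ref{t:comp}, together with the localization argument of Lemma~\ref{l:good}.

\subsection{Proof outline}
Along a branch, $Y=\sqrt{L_{n,t}}$ moves like a Brownian motion with drift $-1/(4Y)$. We may
therefore construct the local time field from $h$ so that, until absorption at zero,
\[
\sqrt{L_{n,t}(x)}=\sqrt t-h(x)-\int_{[0,x]}\frac1{4Y}\,.
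\]
Let $\sqrt t=b_n+O(1)$. On the way to an unvisited leaf one expects $Y\approx cr$ at distance $r$
from the leaves. An error of order $r^{2/3}$ in this approximation changes the integrand by
$O(r^{-4/3})$, which is integrable. So if we stop $k$ generations above the leaves, the integral
is $\frac1{4c}\log\frac nk+O(k^{-1/3})$ on all such branches, uniformly in $n$. The last $k$
generations are not approximated at all. They are represented by i.i.d.\ marks $R(x)$,
$x\in\bbL_{n-k}$, distributed as $\sqrt{T_k^\rmC}$. In law, this gives
\[
\sqrt{T_n^\rmC}\ \approx\ \max_{x\in\bbL_{n-k}}\big(h(x)+R(x)\big)+\frac1{4c}\log\frac nk\,.
\]
For fixed $k$ the right hand side, centered by $b_n$, has a limit law of the form~\eqref{e:main}
with some constant $C_k$. The left hand side does not depend on $k$, which forces $C_k$ to
converge.

The window $r^{2/3}$ is much wider than the true fluctuations, and this is why barrier estimates
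can be avoided. A particle which lags by $j^{2/3}$ with $j$ generations to go is less likely to
catch up than it would be to overshoot by $j^{1/4}$ if it were given $j^2$ generations. Such an
overshoot would make the maximum of $h$ in a later generation atypically large.

For Theorems~\ref{t:2} and~\ref{t:3}, note that real time is the sum of all local times. Passing
to the real clock thus subtracts the average of $h$ from the limit. This average is nearly
determined by the first few generations, and we apply Theorem~\ref{t:1} to the subtrees below them.

\subsection{Organization of the paper}
Section~\ref{s:2} derives the main theorems from four key statements. Section~\ref{s:3} records
what we need about the DGFF and constructs the coupling. The comparison with the DGFF is proved in
Section~\ref{s:4}, the change of clock in Section~\ref{s:5}, and the facts about $\bfh$ in
Section~\ref{s:6}. Appendix~\ref{s:A} contains three short proofs of a standard nature.

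\section{Top-level proofs}
\label{s:2}

\subsection{General notation}
Let $M_n:=\max_{x\in\bbL_n}h(x)$, and set $m_0:=0$ and $m_n:=cn-\frac3{4c}\log n$ for $n\ge1$. Thus
$b_n=m_n+\frac1{4c}\log n$ and, since $\frac3{4c}<1$,
\begin{equation}
\label{e:m}
m_i+cj-\log(j+1)\le m_{i+j}\le m_i+cj\,,\qquad i,j\ge0\,.
\end{equation}
We write $\psi(\lambda):=\bbE\,\rme^{-\lambda Z}$. As $0<Z<\infty$, this is a decreasing
homeomorphism from $[0,\infty]$ onto $[0,1]$. For each $\lambda\in(0,\infty)$ the function
$s\mapsto\psi(\lambda\rme^{-2cs})$ is $1$-Lipschitz, its derivative being at most
$2c\sup_w w\rme^{-w}<1$. The letter $C$ stands for an absolute constant in $(0,\infty)$, not
always the same.

\subsection{Proof of Theorem~\ref{t:1}}
For $n>k\ge1$, let $(R(x):x\in\bbL_{n-k})$ be i.i.d.\ copies of $\sqrt{T_k^\rmC}$, independent of
$h$, and set
\begin{equation}
H_{n,k}:=\max_{x\in\bbL_{n-k}}\big(h(x)+\min\{R(x),2k\}\big)-m_n\,.
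\end{equation}
The main step is the following comparison.

\begin{thm}[Comparison]
\label{t:comp}
There exist $k_0$ and a positive sequence $\epsilon_k\to0$ such that, for all $n>k\ge k_0$ and
$u\in[1,3k^{2/3}]$,
\begin{equation}
\label{e:comp}
\bbP(H_{n,k}\le u-\epsilon_k)-\epsilon_k
\le\bbP\Big(\sqrt{T_n^\rmC}\le b_n-\tfrac1{4c}\log k+u\Big)
\le\bbP(H_{n,k}\le u+\epsilon_k)+\epsilon_k\,.
\end{equation}
In addition,
\begin{equation}
\label{e:nondeg}
\bbP\big(H_{n,k}>2k^{2/3}\big)\le\epsilon_k\,,\qquad
\bbP(H_{n,k}>2)\ge\bbP(M_n>m_n+2)-\epsilon_k\,.
\end{equation}
\end{thm}

We combine it with the fact that bounded marks only shift the limit law of the maximum.

\begin{prop}
\label{p:marks}
Let $(S(x):x\in\bbT)$ be i.i.d., non-negative, bounded and independent of $h$. There is
$\gamma\in(0,\infty)$, depending on their law, such that for every $u\in\bbR$,
\begin{equation}
\lim_{n\to\infty}\bbP\Big(\max_{x\in\bbL_n}\big(h(x)+S(x)\big)\le m_n+u\Big)
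=\psi\big(\gamma\rme^{-2cu}\big)\,.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:1}]
For fixed $k$ we have $m_n-m_{n-k}\to ck$. Hence Proposition~\ref{p:marks} provides
$C_k\in(0,\infty)$ such that
\[
\lim_{n\to\infty}\bbP\big(H_{n,k}\le s+\tfrac1{4c}\log k\big)=\psi\big(C_k\rme^{-2cs}\big)\,,
\qquad s\in\bbR\,.
\]
Fix $s$. For all large $k$ we may take $u=s+\frac1{4c}\log k$ in~\eqref{e:comp}, and the Lipschitz
bound gives
\[
\limsup_{n\to\infty}\Big|\bbP\Big(\sqrt{T_n^\rmC}-b_n\le s\Big)-\psi\big(C_k\rme^{-2cs}\big)\Big|
\le2\epsilon_k\,.
\]
The first term does not depend on $k$ and the second does not depend on $n$. So both converge, and
to the same limit. Since $\psi$ is a homeomorphism, $C_k$ tends to some $C_\star\in[0,\infty]$,
and~\eqref{e:main} holds for all $s$ with this constant.

It remains to exclude $C_\star=\infty$ and $C_\star=0$, in which cases the limit
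in~\eqref{e:main} would be identically $0$ or identically $1$. The number
$p:=\lim_n\bbP(M_n>m_n+2)$ is positive, by Proposition~\ref{p:marks} with $S=0$. Fix one
$k\ge k_0$ with $2\epsilon_k<p$. By~\eqref{e:nondeg}, the limit in $n$ of the middle term
of~\eqref{e:comp} is at least $1-2\epsilon_k>0$ when $u=3k^{2/3}$, and at most
$1-p+2\epsilon_k<1$ when $u=1$.
\end{proof}

\subsection{Proofs of Theorem~\ref{t:2} and Theorem~\ref{t:3}}
Let $\bar h_j:=2^{-j}\sum_{x\in\bbL_j}h(x)$. The increment $\bar h_j-\bar h_{j-1}$ is the average
of the $2^j$ edge weights in generation $j$. These increments are independent and have variance
$2^{-j-1}$, so $\bar h_j$ converges almost surely and in $L^2$ to a limit
$\bar h_\infty\sim\cN(0,1/2)$. Let $G$ be independent of $h$ with
$\bbP(G\le s)=\exp(-\rme^{-s})$, and set
\begin{equation}
\label{e:zeta}
\zeta:=\frac{G+\log(C_\star Z)}{2c}\,,\qquad\text{so that}\qquad
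\bbP(\zeta\le s\,|\,h)=\exp\big(-C_\star Z\rme^{-2cs}\big)\,.
\end{equation}

\begin{thm}[Change of clock]
\label{t:joint}
As $n\to\infty$,
\begin{equation}
\Big(\sqrt{T_n^\rmC}-b_n\,,\ \sqrt{2^{-(n+1)}\bfT_n^\bfC}-b_n\Big)
\wto\big(\zeta\,,\ \zeta-\bar h_\infty\big)\,.
\end{equation}
\end{thm}

\begin{prop}
\label{p:field}
The variable $\wt Z:=\rme^{-2c\bar h_\infty}Z$ is independent of $\bar h_\infty$. The field $\bfh$
exists, and $\bfZ\eqd4\wt Z$.
\end{prop}

\begin{proof}[Proofs of Theorem~\ref{t:2} and Theorem~\ref{t:3}]
By Theorem~\ref{t:joint}, $\tau_n=\sqrt{2^{-(n+1)}\bfT_n^\bfC}-b_n$ converges in law to
\[
\zeta-\bar h_\infty=\frac{G+\log(C_\star\wt Z)}{2c}\,.
\]
By Proposition~\ref{p:field} this variable is independent of $\bar h_\infty\eqd\xi$. Hence
$\tau_n+\xi\wto\zeta$, and Theorem~\ref{t:2} follows because $\zeta$ has a continuous distribution
function. Next, $C_\star\wt Z\eqd\bfC_\star\bfZ$ gives~\eqref{e:real} and shows that
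$0<\bfZ<\infty$. Finally, $Z=4\wt Z\Lambda$ with $\log\Lambda=2c\bar h_\infty-2\log2$, which is
independent of $\wt Z$ and has law $\cN(-2\log2,2\log2)$.
\end{proof}

\section{Preliminaries}
\label{s:3}

\subsection{Extremes of the DGFF}
The process $V(x):=2c(c|x|-h(x))$ is a non-lattice branching random walk in the boundary case,
that is, $\bbE\sum_{\bbL_1}\rme^{-V}=1$ and $\bbE\sum_{\bbL_1}V\rme^{-V}=0$. Its steps are
Gaussian, so it meets the integrability assumptions of~\cite{Aid,Mad}. In our normalization,
Theorem~1.1 of each of these papers reads as follows.

\begin{thm}[A\"id\'ekon~\cite{Aid}, Madaule~\cite{Mad}]
\label{t:AM}
There is $C_\diamond\in(0,\infty)$ such that $\bbP(M_n\le m_n+u)\to\psi(C_\diamond\rme^{-2cu})$ for
all $u\in\bbR$. Moreover, in the vague topology,
\begin{equation}
\label{e:Mad}
\sum_{x\in\bbL_n}\delta_{h(x)-m_n}\wto\sum_i\sum_{a\in\cD_i}\delta_{q_i-a}\,.
\end{equation}
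Here, given $Z$, the $q_i$ form a Poisson process of intensity $\kappa Z\rme^{-2cq}\rmd q$ for a
constant $\kappa\in(0,\infty)$, and the $\cD_i$ are i.i.d.\ point processes on $[0,\infty)$,
independent of $Z$ and $(q_i)$.
\end{thm}

We need two rough tail bounds. Sharper ones are known (see, e.g.,~\cite{BDZ}), but these follow in
a few lines from the tightness of $M_n-m_n$, as shown in the appendix.

\begin{lem}
\label{l:tails}
For all $\ell\ge1$ and $a\ge0$,
\begin{align}
\bbP(M_\ell>m_\ell+a)&\le C\rme^{-a/3}\,,\label{e:up}\\
\bbP(M_\ell>c\ell+a)&\ge C^{-1}\ell^{-3/2}\,\rme^{-2ca-2a^2/\ell}\,.\label{e:low}
\end{align}
\end{lem}

The bound~\eqref{e:up} holds trivially for $\ell=0$ as well. Finally, the critical additive
martingale vanishes in the limit~\cite{Lyo}:
\begin{equation}
\label{e:W}
W_n:=\sum_{x\in\bbL_n}\rme^{2c(h(x)-cn)}\lto0\qquad\text{a.s.}
\end{equation}
Splitting the sum in~\eqref{e:Z} according to the ancestor at depth $k$ and using~\eqref{e:W} in
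each subtree gives
\begin{equation}
\label{e:Zsplit}
Z=\sum_{x\in\bbL_k}\rme^{2c(h(x)-ck)}Z^{(x)}\,,
\end{equation}
where $Z^{(x)}$ is the limit~\eqref{e:Z} for the field $h-h(x)$ on the subtree rooted at $x$. The
$Z^{(x)}$ are i.i.d.\ copies of $Z$, independent of $h|_{\bbT_k}$.

\subsection{The local time field and its coupling to the DGFF}
The following description of the local times is well known; see, e.g.,~\cite[Lemma~2.6]{Ding}. A
proof is included in the appendix.

\begin{lem}
\label{l:Markov}
For $t>0$, the field $L_{n,t}$ is a Markov chain indexed by $\bbT_n$ with $L_{n,t}(0)=t$. Given
its values on $\bbT_i$, its values on $\bbL_{i+1}$ are independent, and for a child $y$ of
$x\in\bbL_i$ the variable $L_{n,t}(y)$ has conditional Laplace transform
$\lambda\mapsto\exp\big(-\frac{\lambda}{1+\lambda}L_{n,t}(x)\big)$.
\end{lem}

The transition kernel does not involve $n$, so we write $L_t$ for $L_{n,t}$. Since $T_n^\rmC$ is
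the local time at the root at time $\bfT_n^\bfC$, when the walk is at a leaf, we have
\begin{equation}
\label{e:events}
\{T_n^\rmC\le t\}=\big\{\bfT_n^\bfC\le\bfL^{-1}_{n,t}(0)\big\}
=\big\{L_t(x)>0\text{ for all }x\in\bbL_n\big\}\,.
\end{equation}
With $F_k(r):=\bbP\big(\sqrt{T_k^\rmC}\le r\big)$, Lemma~\ref{l:Markov} then gives
\begin{equation}
\label{e:prod}
\bbP\big(T_n^\rmC\le t\,\big|\,L_t|_{\bbT_i}\big)=\prod_{x\in\bbL_i}F_{n-i}\Big(\sqrt{L_t(x)}\Big)\,,
\qquad 0\le i<n\,.
\end{equation}

Now let $B$ be a Brownian motion with $B_0=0$ and $\bbE B_1^2=1/2$. The equation
\begin{equation}
\label{e:SDE}
\rmd Q_v=-2\sqrt{Q_v}\,\rmd B_v\,,\qquad Q_0=t\,,
\end{equation}
has a unique strong solution, and $2Q$ is a squared Bessel process of dimension zero. The solution
is absorbed at $0$ and satisfies $\bbE\,\rme^{-\lambda Q_v}=\exp(-\lambda t/(1+\lambda v))$;
see~\cite[Chapter~XI, \S1]{RY}. In particular $Q_v$ has mean $t$ and variance $2tv$, and vanishes
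with probability $\rme^{-t/v}$. By It\^o's formula, $Y:=\sqrt Q$ obeys
\begin{equation}
\label{e:Y}
Y_v=\sqrt t-B_v-\int_0^v\frac{\rmd w}{4Y_w}\qquad\text{until it hits }0\,.
\end{equation}

\paragraph{The coupling.}
Regard the edges of $\bbT$ as unit intervals carrying independent copies of $(B_v)_{v\le1}$.
Concatenating them along each branch defines a continuous function $h$, whose restriction to the
vertices is the DGFF. Solve~\eqref{e:SDE} along each branch with $h$ as the driving motion. The
time-one kernel of $Q$ is the kernel in Lemma~\ref{l:Markov}, so the values of the solution at the
vertices have the law of $L_t$. Whenever $L_t$ and $h$ appear together, they are coupled in this
way. We record three immediate consequences.

\begin{lem}
\label{l:basic}
\begin{enumerate}
\item[(a)] $\bbP(M_k>r)\le\bbP\big(\sqrt{T_k^\rmC}>r\big)\le2^k\rme^{-r^2/k}$ for all $k\ge1$ and
$r\ge0$.
\item[(b)] For every $t>0$, the field $\phi_t(x):=(t-L_t(x))/(2\sqrt t)$ is centered and has the
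same covariances as $h$.
\item[(c)] For fixed $x$, both $\sqrt t-\sqrt{L_t(x)}$ and $\phi_t(x)$ tend to $h(x)$ in
probability as $t\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The case $r=0$ is trivial, so let $t=r^2>0$. By~\eqref{e:Y}, $h(x)>r$ forces $L_t(x)=0$, which
gives the first inequality. The second is a union bound over $\bbL_k$.

(b) If the deepest common ancestor of $x$ and $y$ has depth $i$, conditioning on the local time
there shows that $L_t(x)$ and $L_t(y)$ have covariance $2ti$. The covariance of $h(x)$ and $h(y)$
is $i/2$.

(c) Suppose that $|h|\le\sqrt t/2-1$ along the path to $x$, an event whose probability tends to
one. Then $Y\ge\sqrt t/2$ as long as the integral in~\eqref{e:Y} is at most $1$. For large $t$ the
integral therefore stays below $|x|/(2\sqrt t)$. This gives the first limit, and the second
follows from it.
\end{proof}

\section{Comparison with the DGFF: Proof of Theorem~\ref{t:comp}}
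\label{s:4}
Throughout this section $n>k$, and $k$ is larger than a suitable absolute constant $k_0$. The marks
$(R(x):x\in\bbL_{n-k})$ are taken independent of all the Brownian motions. A point at depth $n-r$
is said to have \emph{height} $r$.

\subsection{Localization of trajectories}
For a vertex $y$ of height $j\in[k,n]$, define its \emph{lag} $\Delta(y)$, a truncated version
$d(y)$, and the largest \emph{gain} $D(y)$ below it:
\begin{equation}
\begin{gathered}
\Delta(y):=m_n-cj-h(y)\,,\qquad d(y):=\max\big\{\Delta(y),\,j^{2/3}\big\}\,,\\
D(y):=\max_x\big(h(x)-h(y)+R(x)\big)\,.
\end{gathered}
\end{equation}
The last maximum is over the descendants $x\in\bbL_{n-k}$ of $y$, with $x=y$ if $j=k$. Let also
$\omega(y)$ be the maximum of $|h-h(y)|$ over the two edges joining $y$ to its children. Call $y$
\emph{good} if
\begin{equation}
\label{e:good}
\Delta(y)\ge-j^{2/3}\,,\qquad\omega(y)\le d(y)\,,\qquad D(y)\le cj+d(y)\,,
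\end{equation}
and let $\cG$ be the event that all vertices of $\bbT_{n-k}$ are good.

\begin{lem}
\label{l:good}
We have $\bbP(\cG^{\mathrm c})\le C\sum_{j\ge k}\exp(-j^{1/4}/3)$.
\end{lem}

\begin{proof}
Fix a height $j\in[k,n]$. If the first condition in~\eqref{e:good} fails at this height, then
$M_{n-j}>m_{n-j}+j^{2/3}-\log(j+1)$ by~\eqref{e:m}. By~\eqref{e:up} this has probability at most
$C\exp(-j^{1/4}/3)$.

For $y\in\bbL_{n-j}$, let $A_y$ be the event that the second or third condition fails at $y$. Let
$g\sim\cN(0,(j-k)/2)$. A union bound and Lemma~\ref{l:basic}(a) give, for $v>0$,
\[
\bbP(D(y)>v)\le2^{j-k}\Big(\bbP(g>v)+2^k\,\bbE\,\rme^{-(v-g)^2/k}\Big)\le2^{j+1}\rme^{-v^2/j}\,,
\]
because $\bbP(g>v)\le\rme^{-v^2/j}$ and the expectation equals $\sqrt{k/j}\,\rme^{-v^2/j}$. Also
$\bbP(\omega(y)>v)\le4\rme^{-v^2}$, by the reflection principle. Both $D(y)$ and $\omega(y)$ are
independent of $h|_{\bbT_{n-j}}$, which determines $d=d(y)\ge j^{2/3}$. Since $\rme^{c^2}=2$, we
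obtain
\begin{equation}
\label{e:A}
\bbP\big(A_y\,\big|\,h|_{\bbT_{n-j}}\big)\le4\rme^{-d^2}+2\rme^{-2cd-d^2/j}\le6\,\rme^{-2cd-d^2/j}\,.
\end{equation}

We compare $A_y$ with the event $A'_y$ that some descendant $z$ of $y$, lying $j^2$ generations
below it in the infinite tree, has $h(z)-h(y)>cj^2+d+j^{1/4}$. By~\eqref{e:low} with $\ell=j^2$
and $a=d+j^{1/4}\le2d$,
\begin{equation}
\label{e:Aprime}
\bbP\big(A'_y\,\big|\,h|_{\bbT_{n-j}}\big)\ge C^{-1}j^{-3}\,\rme^{-2cd-2cj^{1/4}-8d^2/j^2}\,.
\end{equation}
As $d^2/j\ge j^{1/3}$, the bound~\eqref{e:Aprime} exceeds the bound~\eqref{e:A} for all $j\ge k_0$,
whatever the value of $d$. Given $h|_{\bbT_{n-j}}$, the events $(A_y)_y$ are independent, and so
are the events $(A'_y)_y$. Hence $\bbP(\bigcup_yA_y)\le\bbP(\bigcup_yA'_y)$. But on $A'_y$, using
$d\ge\Delta(y)$ and~\eqref{e:m},
\[
M_{n-j+j^2}>m_n+c(j^2-j)+j^{1/4}\ge m_{n-j+j^2}+j^{1/4}\,.
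\]
Thus $\bbP(\bigcup_yA_y)\le C\exp(-j^{1/4}/3)$ by~\eqref{e:up}. Summing over $j$ proves the lemma.
\end{proof}

Call $x\in\bbL_{n-k}$ a \emph{candidate} if $h(x)+R(x)>m_n$. On $\cG$, any $x\in\bbL_{n-k}$ and its
ancestor $y$ of height $j\in[k,n]$ satisfy
\begin{equation}
\label{e:gain}
h(x)+R(x)-m_n\le h(y)+D(y)-m_n\le d(y)-\Delta(y)\le2j^{2/3}\,.
\end{equation}
For a candidate the left hand side is positive. Therefore, on $\cG$, every candidate $x$ has
\begin{equation}
\label{e:cand}
\Delta(y)<d(y)=j^{2/3}\ \text{ for all such ancestors }y\,,\qquad R(x)=D(x)\le ck+k^{2/3}\le2k\,.
\end{equation}

\subsection{The accumulated drift}
The next step is deterministic.

\begin{lem}
\label{l:drift}
Let $u\in[1,3k^{2/3}]$ and $\sqrt t=m_n+\frac1{4c}\log\frac nk+u$. There is an absolute constant
$C$ such that, with $\delta_k:=Ck^{-1/3}$, the following holds on $\cG$:
\begin{align}
\sqrt{L_t(x)}&\ge m_n+u-h(x)-\delta_k\qquad\text{for all }x\in\bbL_{n-k}\,,\label{e:dlow}\\
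\sqrt{L_t(x)}&\le m_n+u-h(x)+\delta_k\qquad\text{for all candidates }x\,.\label{e:dup}
\end{align}
\end{lem}

\begin{proof}
Parametrize the path from the root to $x$ by the height $r$, which decreases from $n$ to $k$. In
this proof, $h_r$ and $Y_r$ denote the values of $h$ and $Y$ at height $r$. Put
\[
\Delta_r:=m_n-cr-h_r\,,\qquad I_r:=\int_r^n\Big(\frac1{4Y_w}-\frac1{4cw}\Big)\rmd w\,.
\]
Until $Y$ hits zero, \eqref{e:Y} reads
\begin{equation}
\label{e:Yr}
Y_r=cr+\Delta_r+\Big(u+\frac1{4c}\log\frac rk\Big)-I_r\,,
\end{equation}
and the term in parentheses lies in $[1,4r^{2/3}]$. If $r\in[j-1,j]$ and $y$ is the ancestor of
$x$ of height $j$, then $\omega(y)\le d(y)$ gives
$\Delta(y)-d(y)\le\Delta_r\le\Delta(y)+d(y)+c$. By~\eqref{e:gain} and~\eqref{e:cand}, it follows
that for all $r\in[k,n]$,
\[
\Delta_r\ge-3r^{2/3}\ \text{ for every }x\,,\qquad\Delta_r\le3r^{2/3}\ \text{ if $x$ is a candidate}\,.
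\]

We have $I_n=0$. As long as $I_r\le1$, \eqref{e:Yr} gives $Y_r\ge cr-3r^{2/3}\ge cr/2$. Up to that
point the integrand is thus at most $Cw^{-4/3}$, and $I_r\le\delta_k<1$. By continuity, $I$ never
reaches $1$ and $Y$ never reaches $0$ on $[k,n]$. Hence $I_k\le\delta_k$.

If $x$ is a candidate, then as long as $I_r\ge-1$, \eqref{e:Yr} gives $Y_r\le cr+8r^{2/3}$. The
integrand is then at least $-Cw^{-4/3}$, and the same reasoning yields $I_k\ge-\delta_k$. Finally,
\eqref{e:Yr} at $r=k$ says that $\sqrt{L_t(x)}=m_n+u-h(x)-I_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:comp}]
Let $\epsilon_k$ be the larger of $\delta_k$ and the bound in Lemma~\ref{l:good}. Take $t$ as in
Lemma~\ref{l:drift}, so that $\sqrt t=b_n-\frac1{4c}\log k+u$. By~\eqref{e:prod}, the middle term
of~\eqref{e:comp} is the probability of
\[
\cC:=\Big\{R(x)\le\sqrt{L_t(x)}\ \text{ for all }x\in\bbL_{n-k}\Big\}\,.
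\]
Suppose that $\cG$ occurs. If $x$ is not a candidate, then $R(x)\le m_n-h(x)\le\sqrt{L_t(x)}$
by~\eqref{e:dlow}, since $u\ge1>\delta_k$. So only candidates matter for $\cC$, and
by~\eqref{e:cand} their marks are not affected by the truncation in $H_{n,k}$. If
$H_{n,k}\le u-\epsilon_k$, then $\cC$ occurs by~\eqref{e:dlow}. If $H_{n,k}>u+\epsilon_k$, then the
maximum is attained at a candidate, and $\cC$ fails by~\eqref{e:dup}. Since
$\bbP(\cG^{\mathrm c})\le\epsilon_k$, this proves~\eqref{e:comp}.

The first bound in~\eqref{e:nondeg} follows from~\eqref{e:gain} with $j=k$. For the second, $R(x)$
stochastically dominates $M_k$ by Lemma~\ref{l:basic}(a). Hence, with probability at least
$\bbP(M_n>m_n+2)$, some $x\in\bbL_{n-k}$ has $h(x)+R(x)>m_n+2$. Such an $x$ is a candidate, so on
$\cG$ its mark is not truncated and $H_{n,k}>2$.
\end{proof}

\section{Changing the clock: Proof of Theorem~\ref{t:joint}}
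\label{s:5}
Recall the field $\phi_t$ from Lemma~\ref{l:basic}, and let $\bar\phi_{t,j}$ be its average over
$\bbL_j$. The running time is the sum of the local times, so
\begin{equation}
\label{e:U}
2^{-(n+1)}\bfL^{-1}_{n,t}(0)=\big(1-2^{-(n+1)}\big)t-2\sqrt t\,U_{n,t}\,,\qquad
U_{n,t}:=\sum_{j=0}^n2^{j-n-1}\bar\phi_{t,j}\,.
\end{equation}
By Lemma~\ref{l:basic}(b), second moments may be computed with $h$ in place of $\phi_t$. Thus
$\|U_{n,t}\|_2$ does not depend on $t$ and is at most $1$, and for fixed $k$,
\begin{equation}
\label{e:L2}
\big\|U_{n,t}-\bar\phi_{t,k}\big\|_2=\Big\|\sum_{j=0}^n2^{j-n-1}\bar h_j-\bar h_k\Big\|_2
\ \underset{n\to\infty}{\lto}\ \big\|\bar h_\infty-\bar h_k\big\|_2=2^{-(k+1)/2}\,.
\end{equation}
By the strong Markov property of the walk, $t\mapsto\bfL^{-1}_{n,t}(0)$ has independent increments.
So does the centered process $t\mapsto\sqrt t\,U_{n,t}$, and therefore
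\begin{equation}
\label{e:slow}
\big\|U_{n,t}-U_{n,t'}\big\|_2^2\le2\big(1-\sqrt{t/t'}\big)\,,\qquad0<t\le t'\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:joint}]
Put $t_n(s):=(b_n+s)^2$ and $U_n:=U_{n,t_n(0)}$. We first show that
\begin{equation}
\label{e:pair}
\Big(\sqrt{T_n^\rmC}-b_n\,,\ U_n\Big)\wto\big(\zeta,\bar h_\infty\big)\,.
\end{equation}
Fix $s\in\bbR$, $k\ge1$ and a bounded Lipschitz function $f$, and write $t=t_n(s)$.
By~\eqref{e:prod},
\[
\bbE\big[f(\bar\phi_{t,k})\,;\,T_n^\rmC\le t\big]
=\bbE\Big[f(\bar\phi_{t,k})\prod_{x\in\bbL_k}F_{n-k}\Big(\sqrt{L_t(x)}\Big)\Big]\,.
\]
We evaluate the right hand side under the coupling. By Lemma~\ref{l:basic}(c), as $n\to\infty$ we
have $\bar\phi_{t,k}\to\bar h_k$ and $\sqrt{L_t(x)}-b_{n-k}\to s+ck-h(x)$ in probability. The
convergence in Theorem~\ref{t:1} is uniform in $s$, because the limit is a continuous distribution
function. Hence the right hand side tends to
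\[
\bbE\Big[f(\bar h_k)\prod_{x\in\bbL_k}\psi\big(C_\star\rme^{-2cs}\rme^{2c(h(x)-ck)}\big)\Big]
=\bbE\big[f(\bar h_k)\,;\,\zeta\le s\big]\,,
\]
where we used~\eqref{e:Zsplit} and~\eqref{e:zeta}. By~\eqref{e:L2} and~\eqref{e:slow},
$\limsup_n\|U_n-\bar\phi_{t,k}\|_2\le2^{-(k+1)/2}$. Letting $k\to\infty$, we conclude that
$\bbE[f(U_n);T_n^\rmC\le t_n(s)]\to\bbE[f(\bar h_\infty);\zeta\le s]$. This
proves~\eqref{e:pair}.

Next, \eqref{e:U} and~\eqref{e:slow} show that for each fixed $s$, in probability,
\begin{equation}
\label{e:clock}
\sqrt{2^{-(n+1)}\bfL^{-1}_{n,t_n(s)}(0)}-\big(b_n+s-U_n\big)\lto0\,.
\end{equation}
Let $\epsilon>0$. On the event $\{s<\sqrt{T_n^\rmC}-b_n\le s+\epsilon\}$, the time $\bfT_n^\bfC$
lies between $\bfL^{-1}_{n,t_n(s)}(0)$ and $\bfL^{-1}_{n,t_n(s+\epsilon)}(0)$,
by~\eqref{e:events}. By tightness, a fixed finite family of these events, with
$s\in\epsilon\bbZ$, has total probability as close to one as we wish, uniformly in $n$.
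Applying~\eqref{e:clock} at the finitely many endpoints and letting $\epsilon\to0$, we get
\[
\sqrt{2^{-(n+1)}\bfT_n^\bfC}-\Big(\sqrt{T_n^\rmC}-U_n\Big)\lto0\qquad\text{in probability}\,.
\]
Together with~\eqref{e:pair}, this is the assertion of the theorem.
\end{proof}

\section{Recentering the DGFF: Proof of Proposition~\ref{p:field}}
\label{s:6}

\begin{proof}[Proof of Proposition~\ref{p:field}]
Suppose that $h(x)$ is replaced by $h(x)+a_{|x|}$, where $a_n\to a$ almost surely. Then $Z_n$
becomes $\rme^{2ca_n}(Z_n-a_nW_n)$, so by~\eqref{e:W} the limit $Z$ becomes $\rme^{2ca}Z$. In
particular, $\wt Z$ is the limit~\eqref{e:Z} for the field $\wt h(x):=h(x)-\bar h_{|x|}$. In each
generation, the average of the i.i.d.\ Gaussian edge weights is independent of their deviations
from it. The field $\wt h$ is a function of these deviations. Hence $\wt h$, and with it $\wt Z$,
is independent of the sequence $(\bar h_j)_{j\ge0}$.

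Now take independent DGFFs $h^1,h^2$ on $\bbT^1,\bbT^2$, and mark the associated quantities with
the same superscripts. Define
\[
\bfh(x):=\wt h^1(x)+\bar h^1_{|x|}\quad\text{on }\bbT^1\,,\qquad
\bfh(x):=\wt h^2(x)-\bar h^1_{|x|}\quad\text{on }\bbT^2\,.
\]
By independence and symmetry, both restrictions have the law of $h$. Since
$\bbE\,\bar h_i\bar h_j=\frac12(1-2^{-\min\{i,j\}})$, the covariances are those in~\eqref{e:bfh}.
So $\bfh$ exists, and by the first paragraph,
\begin{equation}
\label{e:bfZ}
\bfZ=\rme^{2c\bar h^1_\infty}\wt Z^1+\rme^{-2c\bar h^1_\infty}\wt Z^2\,.
\end{equation}

On the other hand, we can build $h$ by joining $\bbT^1$ and $\bbT^2$ to a new root, through edges
with independent weights $g_1,g_2\sim\cN(0,1/2)$. The variables $N_i:=g_i+\bar h^i_\infty$ are
independent standard Gaussians, independent of $(\wt Z^1,\wt Z^2)$. We have
$\bar h_\infty=(N_1+N_2)/2$, and~\eqref{e:Zsplit} with $k=1$ reads
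$4Z=\rme^{2cN_1}\wt Z^1+\rme^{2cN_2}\wt Z^2$. Therefore
\[
4\wt Z=\rme^{2cN}\wt Z^1+\rme^{-2cN}\wt Z^2\,,\qquad N:=\tfrac12(N_1-N_2)\sim\cN(0,1/2)\,,
\]
which has the same law as~\eqref{e:bfZ}.
\end{proof}

\appendix
\section{Appendix: Proofs of the standard facts}
\label{s:A}

\subsection{The DGFF}

\begin{proof}[Proof of Proposition~\ref{p:marks}]
Let the marks take values in $[0,K]$ and have distribution function $F$. The probability in
question is $\bbE\prod_{x\in\bbL_n}F\big(u-(h(x)-m_n)\big)$. Only atoms $h(x)-m_n\ge u-K$ affect
the product. As $M_n-m_n$ is tight, they all lie in a fixed compact interval, except on an event of
arbitrarily small probability. The limit process in~\eqref{e:Mad} has no fixed atoms, so it almost
surely avoids the countably many discontinuities of $F(u-\cdot)$. By the continuous mapping
theorem, the probability converges to
\[
\bbP\big(q_i+S_i^*\le u\ \text{ for all }i\big)\,,\qquad S_i^*:=\sup_{a\in\cD_i}(S_{i,a}-a)\le K\,,
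\]
where the $S_{i,a}$ are independent marks. Given $Z$, the number of indices $i$ with
$q_i+S_i^*>u$ is Poisson with mean $\gamma Z\rme^{-2cu}$, where
$\gamma:=\frac\kappa{2c}\bbE\,\rme^{2cS_1^*}<\infty$. This gives the stated limit. Since the marks
are non-negative, $\gamma\ge C_\diamond>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:tails}]
By tightness, choose $K$ such that $\bbP(|M_\ell-m_\ell|<K)\ge3/4$ for all $\ell\ge1$.

For~\eqref{e:up}, let $i\ge1$ and $p:=\bbP(M_\ell>m_\ell+2ci+2K)$. By symmetry,
$\min_{\bbL_i}h>-ci-K$ with probability at least $3/4$. Independently, with probability
$1-(1-p)^{2^i}$, the field gains more than $m_\ell+2ci+2K$ in $\ell$ generations below some vertex
of $\bbL_i$. When both events occur, $M_{\ell+i}>m_{\ell+i}+K$ by~\eqref{e:m}, and this has
probability at most $1/4$. Hence $(1-p)^{2^i}\ge2/3$, so that $p\le2^{-i}=\rme^{-(c/2)(2ci)}$. As
$c/2>1/3$, this gives~\eqref{e:up}.

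For~\eqref{e:low}, let $w:=c\ell+a-m_\ell+K>0$. Given $x\in\bbL_\ell$, add $w/\ell$ to each of the
$\ell$ edge weights on the path to $x$. This raises $h(x)$ by $w$ and every other value on
$\bbL_\ell$ by less. It therefore maps the event $\{h(x)=M_\ell,\ |M_\ell-m_\ell|<K\}$ into the
event $\{h(x)=M_\ell>c\ell+a\}$. On the first event, it multiplies the joint density of the
weights by
\[
\exp\Big(-\frac{2wh(x)+w^2}\ell\Big)\ge\exp\Big(\frac{(m_\ell+K)^2-(c\ell+a+2K)^2}\ell\Big)
\ge C^{-1}\ell^{-3/2}\rme^{-2ca-2a^2/\ell}\,.
\]
In the last step we used $(m_\ell+K)^2\ge m_\ell^2\ge c^2\ell^2-\frac32\ell\log\ell$ and
$(a+2K)^2\le2a^2+8K^2$. The maximizer is almost surely unique, so summing over $x$
gives~\eqref{e:low}.
\end{proof}

\subsection{The local time field}

\begin{proof}[Proof of Lemma~\ref{l:Markov}]
Assign an independent rate one Poisson process $\Pi_{xy}$ to each ordered pair of neighbors. The
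walk can be constructed by letting it jump from $x$ to $y$ whenever its local time at $x$ reaches
an arrival time of $\Pi_{xy}$. At time $\bfL^{-1}_{n,t}(0)$ the walk is at the root. If $y$ is a
child of $x$, the walk has by then made $J:=\Pi_{xy}\big([0,L_{n,t}(x)]\big)$ jumps from $x$ to $y$
and equally many back, and its last departure from $y$, if any, was towards $x$. So $L_{n,t}(y)$ is
the $J$-th arrival time of $\Pi_{yx}$, or zero if $J=0$. Distinct edges use distinct Poisson
processes, which gives the conditional independence. Given $L_{n,t}(x)$, the variable $L_{n,t}(y)$
is the sum of a Poisson$(L_{n,t}(x))$ number of standard exponentials, and so has the stated
Laplace transform.
\end{proof}

\end{document}
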